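\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Subdiffusion of interacting fermions in quasiperiodic lattices at arbitrary dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strongly dephased particle on a quasiperiodic chain was recently predicted to subdiffuse when the mean resistance of the chain diverges. We prove this criterion for the full Lindblad dynamics of interacting fermions, at every filling and every nonzero dephasing rate. The proof shows that, in any dimension and for any onsite potential, the mean-square displacement stays within explicit constant factors of that of a classical resistor network. For chains we then determine the spreading, up to constant factors, for every irrational modulation frequency. The predicted laws $t^{2/5}$ and $t^{2/3}$ hold with bounded prefactors exactly when the frequency is badly approximable. In general there are two exponents, and the upper one depends on the Diophantine type of the frequency. We also obtain the crossover on both sides of the threshold. In two and more dimensions the criterion fails: a generically oriented modulation gives diffusion even though its mean resistance is infinite.
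\end{abstract}

\maketitle

\textit{Introduction}---Localization in a disordered or quasiperiodic lattice is an interference effect~\cite{Anderson}, and an environment that monitors the site occupations destroys it. The resulting motion is usually diffusive~\cite{HakenStrobl,ZnidaricHorvat,Lacerda}. When dephasing is much faster than hopping, this is easy to understand, because the coherences can be eliminated and a classical random walk remains~\cite{HakenStrobl,Longhi}. At weaker dephasing the elimination has no small parameter, and with interactions the equations for the one-body density matrix no longer close.

Thomas, Banerjee, and Mishra~\cite{Thomas} recently used the classical walk to identify when diffusion fails. Poles of a quasiperiodic potential, or zeros of the hopping, make the mean inverse transfer rate diverge, much as weak links do in random classical chains~\cite{Alexander}. For one particle and the golden-mean frequency, a scaling argument for the spectral gap gave a mean-square displacement (MSD) growing as $t^{2/5}$ at the threshold and as $t^{2/3}$ beyond it. Single-particle Lindblad simulations supported this ``subdiffusive trench,'' and the criterion has since been applied to strongly dephased mosaic chains~\cite{Jiang}. Interacting systems and higher dimensions were left open. Earlier rigorous results include diffusion of one particle in a random potential with thermal noise~\cite{Frohlich} and lower bounds on diffusion in translation-invariant open spin chains~\cite{Ampelogiannis}, while dephased interacting disordered chains have been studied numerically~\cite{ZnidaricMBL}. These works do not cover singular modulations.

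In this Letter, we settle both questions without eliminating the coherences. We bound the exact many-body MSD from above and below by that of a resistor network, with constants that do not depend on the potential, the filling, or the system size. In one dimension, it follows that diffusion occurs if and only if the mean resistance is finite, whatever the dephasing rate and interaction strength. In higher dimensions, we construct a current that avoids every bottleneck, so that diffusion survives an infinite mean resistance.

The same comparison yields the spreading law for every irrational frequency. If the strongest zero of the transfer rate has order $2p>1$, the MSD obeys
\begin{equation}
M(t)\asymp\min_n\bigl(q_n^2+t\,q_n^{1-2p}\bigr),
\label{eq:headline}
\end{equation}
where $q_n$ are the continued-fraction denominators of the frequency. Here $\asymp$ means that the ratio of the two sides lies between positive constants at all large times. Equation~\eqref{eq:headline} proves the exponents of Ref.~\cite{Thomas} and extends them to interacting systems. It also shows that for other frequencies the order of the zero does not suffice to fix the transport.

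\textit{Model}---We place $N$ spinless fermions on an open cube $\Lambda\subset\mathbb Z^d$ with $|\Lambda|=L^d\ge4$ sites, where $1\le N<|\Lambda|$. The Hamiltonian is
\begin{align}
\hat H={}&-\sum_{b=(x,y)}J_b\bigl(\hat c_x^\dagger\hat c_y+\mathrm{H.c.}\bigr)+\sum_xV_x\hat n_x\nonumber\\
&+\frac12\sum_{x\ne z}U_{xz}(\hat n_x-\bar n)(\hat n_z-\bar n).
\label{eq:H}
\end{align}
Each bond $b$ joins $x$ to a neighbor $y=x+e_\mu$. All couplings are real, $U_{xz}=U_{zx}$, and $|J_b|\le J_{\max}$, while the $V_x$ are arbitrary. The constant $\bar n=(N-1)/(|\Lambda|-2)$ is a neutralizing background. For a translation-invariant interaction of finite range, it only adds a constant and a boundary potential. The state evolves according to
\begin{equation}
\frac{d\hat\rho}{dt}=-i[\hat H,\hat\rho]-\frac\gamma2\sum_x\bigl[\hat n_x,[\hat n_x,\hat\rho]\bigr],
\label{eq:Lindblad}
\end{equation}
with any $\gamma>0$. The case $N=d=1$ is the model of Ref.~\cite{Thomas}. We assume that the energy scale $\Omega$ defined by
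\begin{equation}
\Omega^2=16d^2J_{\max}^2+\frac12\sup_{b=(x,y)}\sum_{z\ne x,y}(U_{xz}-U_{yz})^2
\label{eq:Omega}
\end{equation}
is finite on the infinite lattice. A chain with nearest-neighbor interaction $U$, equivalent to the XXZ chain, has $\Omega^2=16J_{\max}^2+U^2$. Coulomb interactions are allowed for $d\le3$.

To measure transport, we occupy site $y$ and distribute the other $N-1$ fermions uniformly at random, at density $n_0=(N-1)/(|\Lambda|-1)$. Writing the density at site $x$ and time $t$ as $n_0+(1-n_0)C_{xy}(t)$, we define the MSD along the first axis,
\begin{equation}
M(t)=\frac1{|\Lambda|}\sum_{x,y}(x_1-y_1)^2\,C_{xy}(t).
\label{eq:MSD}
\end{equation}
For $N=1$ this is the usual MSD averaged over the starting site, which plays the role of a phase average. Its Laplace transform defines the diffusivity at rate $s>0$,
\begin{equation}
D(s)=\frac{s^2}2\int_0^\infty dt\,e^{-st}M(t).
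\label{eq:Ds}
\end{equation}
In statements about long times, $L\to\infty$ is taken first, along any sequence of fillings. Limits of $M$ exist along subsequences (End Matter A), and our results hold for each of them.

In a quasiperiodic lattice, $V_x=V(\theta_x)$ and $J_{(x,x+e_\mu)}=J_\mu(\theta_x)$, where $\theta_x=2\pi\bm\beta\cdot x+\phi$ and $\beta_1\equiv\beta$ is irrational. The phase $\phi$ is arbitrary, provided that no site lies exactly on a pole. We first compare Eq.~\eqref{eq:Lindblad} with a resistor network for general couplings. We then solve the network for quasiperiodic chains, and finally turn to $d\ge2$.

\textit{Resistance criterion at arbitrary dephasing}---Let $\Delta_b=V_y-V_x$, and define
\begin{equation}
w_b=\frac1{r_b}=\frac{2J_b^2\gamma}{\gamma^2+\Omega^2+\Delta_b^2},\qquad K=1+\frac{\Omega^2}{\gamma^2}.
\label{eq:w}
\end{equation}
The strong-dephasing rate $W_b$ of Ref.~\cite{Thomas} is $w_b$ with $\Omega$ omitted, so $W_b/K\le w_b\le W_b$. For a random walk with rates $w_b$, the diffusivity~\eqref{eq:Ds} is given by the Dirichlet and Thomson principles,
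\begin{align}
|\Lambda|D_w(s)&=\min_g\Bigl[s|g|^2+\sum_bw_b(E_b-\nabla_bg)^2\Bigr]\label{eq:Dirichlet}\\
&=\max_I\Bigl[\sum_b(2E_bI_b-r_bI_b^2)-\frac{|\nabla^{\mathsf T}I|^2}s\Bigr].\label{eq:Thomson}
\end{align}
Here $g$ is a real function on sites, $\nabla_bg=g_y-g_x$, and $|g|^2=\sum_xg_x^2$. The current $I$ lives on bonds and vanishes where $w_b=0$. The field $E_b$ equals $1$ along $e_1$ and $0$ otherwise. Both extrema are attained when $I=w(E-\nabla g)$ and $sg=\nabla^{\mathsf T}I$, and both then equal $\sum_bE_bI_b$.

Our first result is that, for every system size, filling, potential, and $s,\gamma>0$,
\begin{equation}
\frac{D_w(s)}{1+s/\gamma}\le D(s)\le\Bigl(1+\frac s\gamma\Bigr)K\,D_w(s).
\label{eq:comparison}
\end{equation}
The proof (End Matter A) converts each classical trial function into a many-body trial operator. The potential acts on these operators bond by bond and is treated exactly, however large it is. Coherent motion beyond one bond, and the fluctuations of the interaction energy, together cost at most $\Omega^2$.

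A bound on a Laplace transform does not by itself control $M$ at a given time, since coherent motion could make $M$ oscillate. Time reversal ties $M$ to a monotone function (End Matter B), and gives
\begin{equation}
\frac{t\,D_w(1/t)}{105}\le M(t)\le6K\,t\,D_w(1/t)
\label{eq:realtime}
\end{equation}
for all $t\ge14/\gamma$. We show there also that, in infinite volume, the diffusion constant exists:
\begin{equation}
D\equiv\lim_{t\to\infty}\frac{M(t)}{2t}=\lim_{s\to0}D(s)<\infty .
\label{eq:Dexists}
\end{equation}

In a quasiperiodic lattice the resistances are functions $r_\mu(\theta_x)$. From now on we assume that they are finite and continuous outside a finite set $Z$ of phases, and we write $\langle\cdot\rangle$ for the phase average. For a chain, the resistances add in series, and Eq.~\eqref{eq:comparison} gives (End Matter C)
\begin{equation}
\frac1{\langle r\rangle}\le D\le\frac K{\langle r\rangle}.
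\label{eq:criterion}
\end{equation}
Since $\langle1/W\rangle\le\langle r\rangle\le K\langle1/W\rangle$, \emph{the interacting chain is diffusive if and only if $\langle1/W\rangle$ is finite}, for every $\gamma>0$. Moreover, $D$ always lies within a factor $K$ of the strong-dephasing value $D_{\rm eff}=\langle1/W\rangle^{-1}$. The upper bound is attained by the clean free chain, where $D=2J^2/\gamma$.

\textit{Spreading law and exponents}---We describe the bottlenecks of a chain by a positive nonincreasing profile $f(u)$, $u>0$, satisfying $f(u/2)\le Cf(u)$. We require that, for some $\theta_*\in Z$,
\begin{equation}
C^{-1}f\bigl(\dist(\theta,\theta_*)\bigr)\le r(\theta)\le Cf\bigl(\dist(\theta,Z)\bigr),
\label{eq:profile}
\end{equation}
with distances measured on the circle. If $W$ has finitely many power-law zeros, the strongest of order $2p$, then $f(u)=u^{-2p}$. The relevant quantity is the mean resistance with the phases closer than $1/q$ to a bottleneck removed,
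\begin{equation}
\bar r(q)=\int_{1/q}^\pi du\,f(u).
\end{equation}
Let $1=q_0\le q_1<q_2<\dots$ be the continued-fraction denominators of $\beta$, and set $t_n=q_n^2\,\bar r(q_n)$. Our second result (End Matter C) is that, for every irrational $\beta$ and all $t\ge\max(t_0,14/\gamma)$,
\begin{equation}
M(t)\asymp\min_n\Bigl[q_n^2+\frac t{\bar r(q_n)}\Bigr].
\label{eq:law}
\end{equation}
The constants depend only on $K$, $C$, and the number of points in $Z$. An equivalent form is
\begin{equation}
M(t)\asymp\min\Bigl[\frac t{\bar r(q_n)},\,q_{n+1}^2\Bigr],\qquad t_n\le t<t_{n+1}.
\label{eq:staircase}
\end{equation}
Between the lengths $q_n$ and $q_{n+1}$ the chain looks periodic, and the density diffuses with a coefficient of order $1/\bar r(q_n)$. At distance $q_{n+1}$ it meets a much stronger bottleneck, which holds it until time $t_{n+1}$. When $q_{n+1}\gg q_n$, the resulting plateau survives the average over starting sites.

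Suppose first that $\beta$ is badly approximable, meaning that $q_{n+1}/q_n$ is bounded, as for the golden mean. Equation~\eqref{eq:staircase} places $M$ between constant multiples of $q_n^2$ and $q_{n+1}^2$, so
\begin{equation}
M(t)\asymp\ell^2,\qquad\text{where}\quad\ell^2\,\bar r(\ell)=t.
\label{eq:ell}
\end{equation}
For $f=u^{-2p}$ this gives $M\asymp t$ if $p<1/2$, $M\asymp t/\ln t$ if $p=1/2$, and $M\asymp t^{2/(2p+1)}$ if $p>1/2$.

Now let $\beta$ be any irrational and $p>1/2$. Then $\bar r(q)\asymp q^{2p-1}$, which gives Eq.~\eqref{eq:headline}. By Eq.~\eqref{eq:staircase}, up to vanishing corrections, $\ln M/\ln t$ is smallest at the times $t_n$. It is largest at the start of each plateau, where $t\asymp q_{n+1}^2q_n^{2p-1}$ and $M\asymp q_{n+1}^2$. Its lower and upper limits are therefore
\begin{equation}
\nu_-=\frac2{2p+1},\qquad\nu_+=\frac{2\tau}{2\tau+2p-1},
\label{eq:exponents}
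\end{equation}
where $\tau=\limsup_n\ln q_{n+1}/\ln q_n$ is the Diophantine type of $\beta$. A single exponent exists if and only if $\tau=1$, which holds for almost every $\beta$~\cite{Khinchin}. Every other value of $\tau$ occurs on a dense set of frequencies. For Liouville frequencies, $\tau=\infty$ and $\nu_+=1$, although $D=0$. At the start of a plateau we also have
\begin{equation}
\frac{M(t)}{t^{\nu_-}}\asymp\Bigl(\frac{q_{n+1}}{q_n}\Bigr)^{2(2p-1)/(2p+1)}.
\end{equation}
Hence $M\asymp t^{2/(2p+1)}$ holds if and only if $\beta$ is badly approximable.

\textit{Onsite and hopping modulation}---The two chains of Ref.~\cite{Thomas} have
\begin{equation}
V(\theta)=\frac{\lambda\cos\theta}{1-\eta\cos\theta}\quad\text{or}\quad J(\theta)=A(1+\kappa\cos\theta),
\end{equation}
with uniform hopping and $\eta=\lambda\alpha$ in the first case, and $V=0$ in the second. We keep $\alpha$ fixed and let $\epsilon$ denote $\eta-1$ or $\kappa-1$. For $\epsilon<0$, the values of $D_{\rm eff}$ computed in Ref.~\cite{Thomas} can be inserted in Eq.~\eqref{eq:criterion}. The interacting hopping model, for example, obeys
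\begin{equation}
\frac{2A^2}{K\gamma}(1-\kappa^2)^{3/2}\le D\le\frac{2A^2}\gamma(1-\kappa^2)^{3/2}.
\end{equation}

Both models have $p=2$ at $\epsilon=0$ and $p=1$ for $\epsilon>0$. In the onsite model, the poles of $V(\theta+2\pi\beta)-V(\theta)$ cannot all cancel, because no nonempty finite set is invariant under an irrational rotation. Equation~\eqref{eq:exponents} thus gives
\begin{equation}
(\nu_-,\nu_+)=\begin{cases}\bigl(\frac25,\frac{2\tau}{2\tau+3}\bigr),&\epsilon=0,\\[3pt]
\bigl(\frac23,\frac{2\tau}{2\tau+1}\bigr),&\epsilon>0,\end{cases}
\end{equation}
at every filling, interaction strength, and dephasing rate.

The constants in Eq.~\eqref{eq:law} stay bounded near the threshold, so we can also resolve the shape of the trench. For badly approximable $\beta$, uniformly in small $|\epsilon|$ and large $t$ (End Matter D),
\begin{equation}
M(t)\asymp t^{2/5}+\begin{cases}|\epsilon|^{3/2}\,t,&\epsilon\le0,\\(\epsilon t)^{2/3},&\epsilon\ge0.\end{cases}
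\label{eq:trench}
\end{equation}
On both sides the threshold law lasts until $t\asymp|\epsilon|^{-5/2}$. A measurement of duration $t$ therefore sees a trench of width $t^{-2/5}$ in the modulation strength.

\textit{Higher dimensions}---Let $d\ge2$, and let $1,\beta_1,\beta_2$ be rationally independent. Our third result is that \emph{$D>0$, however strongly the resistances diverge on $Z$}.

To prove this, take continuous functions $I_\mu(\theta)$ that vanish near $Z$, and insert $I_{(x,x+e_\mu)}=c\,I_\mu(\theta_x)$ in Eq.~\eqref{eq:Thomson}. As $L\to\infty$ at fixed $s$, the boundary contributes only $O(L^{d-1})$. Site averages of continuous functions become phase averages by Weyl's theorem~\cite{Kuipers}. Optimizing $c$ gives, in any dimension,
\begin{equation}
D_w(s)\ge\frac{\langle I_1\rangle^2}{\sum_\mu\langle r_\mu I_\mu^2\rangle+s^{-1}\bigl\langle(\sum_\mu\partial_\mu I_\mu)^2\bigr\rangle},
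\label{eq:trial}
\end{equation}
where $\partial_\mu I(\theta)=I(\theta)-I(\theta-2\pi\beta_\mu)$. For a continuous stream function $\psi$ on the circle, choose
\begin{equation}
I_1=1-\partial_2\psi,\qquad I_2=\partial_1\psi,
\end{equation}
with all other components zero. This current has zero divergence and $\langle I_1\rangle=1$.

It remains to make the current vanish near $Z$. Group the points of the finite set $Z'=Z\cup(Z-2\pi\beta_1)\cup(Z-2\pi\beta_2)$ by their orbits under the two rotations, and pick a representative $z$ in each group. By rational independence, each point of $Z'$ equals $z+2\pi(m_1\beta_1+m_2\beta_2)$ for unique integers $m_1,m_2$. Set $\psi=m_2$ on a small arc around that point, with all arcs disjoint, and interpolate continuously between the arcs. Near $Z$ we then have $\partial_2\psi=1$ and $\partial_1\psi=0$, so $I_1=I_2=0$. The right side of Eq.~\eqref{eq:trial} is positive and independent of $s$. Equations~\eqref{eq:comparison} and \eqref{eq:Dexists} now give $D>0$. In particular, both models above remain diffusive at and beyond their thresholds.

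Subdiffusion does persist when the bottlenecks form walls. Suppose that the resistances along $e_1$ depend only on $x_1$, as for a separable modulation. Copying the optimal $g$ and $I$ of the chain onto every line solves the optimality conditions of Eqs.~\eqref{eq:Dirichlet} and \eqref{eq:Thomson}. Then $D_w$ equals that of the chain, and Eqs.~\eqref{eq:criterion} and \eqref{eq:law} hold in any dimension.

\textit{Discussion}---The variational formulas for the resolvent that underlie Eq.~\eqref{eq:comparison} are standard for nonreversible stochastic dynamics. Bernardin~\cite{Bernardin} and Bernardin and Olla~\cite{BernardinOlla} used them to bound the conductivity of noisy oscillator chains, and the latter work used parity under time reversal to prove that the Green--Kubo limit exists. Real-time upper bounds from resolvents are also known~\cite{LQSY}. What we add are trial operators that reproduce the same network on both sides, bond by bond and at every $s$, together with a matching lower bound in real time. This is what allows unbounded potentials and $D=0$ to be treated. On the classical side, sums of a nonintegrable function along an irrational rotation are known to depend on the Diophantine type~\cite{Galatolo}. Equation~\eqref{eq:law} gives the corresponding statement for the MSD, with no loss in the exponent or in logarithmic factors.

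Our bounds do not fix prefactors, and $K$ grows as $\gamma^{-2}$ at weak dephasing. They concern the site-averaged MSD on the infinite-temperature background, which is stationary under Eq.~\eqref{eq:Lindblad}. We make no claim about individual starting sites or the many-body spectral gap.

\textit{Conclusion}---We have shown that a classical resistor network determines the spreading of dephased interacting fermions up to constant factors, at every nonzero dephasing rate. In a chain, density interactions cannot open a path around a bottleneck, so the resistance criterion and the subdiffusive trench both survive. The full spreading law is set by the order of the rate zeros together with the continued fraction of the frequency. In higher dimensions, the same singularities destroy diffusion when they form walls, but not when the modulation is generically oriented. The shape of the spreading density profile, and the prefactors at weak dephasing, remain to be determined.

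\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{HakenStrobl} H. Haken and G. Strobl, Z. Phys. \textbf{262}, 135 (1973).
\bibitem{ZnidaricHorvat} M. \v Znidari\v c and M. Horvat, Transport in a disordered tight-binding chain with dephasing, arXiv:1207.5952.
\bibitem{Lacerda} A. M. Lacerda, J. Goold, and G. T. Landi, Phys. Rev. B \textbf{104}, 174203 (2021).
\bibitem{Longhi} S. Longhi, Phys. Rev. Lett. \textbf{132}, 236301 (2024).
\bibitem{Thomas} A. V. Thomas, S. Banerjee, and T. Mishra, Onset of subdiffusion in dephased quasiperiodic lattices, arXiv:2611.26082.
\bibitem{Alexander} S. Alexander, J. Bernasconi, W. R. Schneider, and R. Orbach, Rev. Mod. Phys. \textbf{53}, 175 (1981).
\bibitem{Jiang} X.-P. Jiang, K. Cao, L. Shen, H. Hou, and L. Pan, Exact anomalous mobility edges and spectral gap reversal in dephased mosaic quasicrystals, arXiv:2612.50487.
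\bibitem{Frohlich} J. Fr\"ohlich and J. Schenker, Quantum Brownian motion induced by thermal noise in the presence of disorder, arXiv:1506.01921.
\bibitem{Ampelogiannis} D. Ampelogiannis, Application of the theory of C*-algebras to the emergence of hydrodynamics in quantum many-body systems, arXiv:2601.08601.
\bibitem{ZnidaricMBL} M. \v Znidari\v c, J. J. Mendoza-Arenas, S. R. Clark, and J. Goold, Dephasing enhanced spin transport in the ergodic phase of a many-body localizable system, arXiv:1609.09367.
\bibitem{Khinchin} A. Ya. Khinchin, \textit{Continued Fractions} (University of Chicago Press, Chicago, 1964).
\bibitem{Kuipers} L. Kuipers and H. Niederreiter, \textit{Uniform Distribution of Sequences} (Wiley, New York, 1974).
\bibitem{Bernardin} C. Bernardin, Thermal conductivity for a noisy disordered harmonic chain, arXiv:0808.0660.
\bibitem{BernardinOlla} C. Bernardin and S. Olla, Transport properties of a chain of anharmonic oscillators with random flip of velocities, arXiv:1105.0493.
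\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys. \textbf{244}, 455 (2004).
\bibitem{Galatolo} S. Galatolo, M. Holland, T. Persson, and Y. Zhang, Anomalous time-scaling of extreme events in infinite systems and Birkhoff sums of infinite observables, arXiv:1810.10742.
\bibitem{Feller} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Secs. XIII.5 and XIX.2.
\end{thebibliography}

\clearpage
\section*{End Matter}

\textit{A. Variational bounds on the diffusivity}---We work in the real vector space of Hermitian operators on the $N$-particle sector, with inner product
\begin{equation}
(F,G)=\frac{\Tr FG}{\mathcal N},\qquad\mathcal N=\binom{|\Lambda|-2}{N-1}.
\end{equation}
Observables evolve as $F(t)=e^{t\mathcal L}F$, with $\mathcal L=\mathcal A-\mathcal S$. Here $\mathcal A=i[\hat H,\cdot]$ is antisymmetric and $\mathcal S=\frac\gamma2\sum_x[\hat n_x,[\hat n_x,\cdot]]$ is symmetric. In the occupation basis, $\mathcal S$ multiplies a matrix element that moves $k$ fermions by $k\gamma$. Let $\mathcal P$ project onto its kernel, the diagonal operators.

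Transposition $\Theta$ in this basis is an orthogonal involution. It commutes with $\mathcal S$ and $\mathcal P$, and it anticommutes with $\mathcal A$ because $\hat H$ is real. Operators odd under $\Theta$ have zero diagonal.

Counting configurations gives $\Tr\hat n_x\hat n_y=\binom{|\Lambda|-2}{N-2}+\mathcal N\delta_{xy}$. Hence $\hat n(g)=\sum_xg_x\hat n_x$ has norm $|g|$ whenever $\sum_xg_x=0$, and
\begin{equation}
C_{xy}(t)=\delta_{xy}+\bigl(\hat n_y,\hat n_x(t)-\hat n_x\bigr).
\end{equation}
The last term vanishes when summed over $x$ or over $y$, since $\mathcal L$ and $\mathcal L^\dagger$ annihilate the identity. With $X=\sum_xx_1\hat n_x$, it follows that
\begin{equation}
M(t)=\frac2{|\Lambda|}\bigl(X,X-X(t)\bigr).
\label{eq:MX}
\end{equation}
The current $j=\mathcal AX$ satisfies $\mathcal LX=j=-\mathcal L^\dagger X$. Thus $M(0)=M'(0)=0$ and $M''=2(j,j(t))/|\Lambda|$, so
\begin{equation}
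|\Lambda|D(s)=\bigl(j,(s-\mathcal L)^{-1}j\bigr).
\end{equation}
The semigroup is contractive, and Eq.~\eqref{eq:An} below gives $\|j\|^2\le2J_{\max}^2|\Lambda|$. Therefore $|M''|\le4J_{\max}^2$. By the Arzel\`a--Ascoli theorem, $M$ has subsequential limits as $L\to\infty$, and $D(s)$ converges along them by dominated convergence.

\emph{Variational formulas.} Let $\mathcal B=s+\mathcal S$. The symmetric part of $(\mathcal B-\mathcal A)^{-1}$ is the inverse of
\begin{equation}
\mathcal T=(\mathcal B+\mathcal A)\mathcal B^{-1}(\mathcal B-\mathcal A)=\mathcal B+\mathcal A^\dagger\mathcal B^{-1}\mathcal A,
\end{equation}
so $|\Lambda|D(s)=(j,\mathcal T^{-1}j)$. Define $\mathcal T_0$ and $\tilde D(s)$ in the same way from $\mathcal B_0=s\mathcal P+\mathcal S$. With $\zeta=1+s/\gamma$, we have $\mathcal B_0\le\mathcal B\le\zeta\mathcal B_0$. This gives $\mathcal T_0/\zeta\le\mathcal T\le\zeta\mathcal T_0$, and hence
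\begin{equation}
\tilde D(s)/\zeta\le D(s)\le\zeta\tilde D(s).
\label{eq:tilde}
\end{equation}
Write $\|F\|_\pm^2=(F,\mathcal B_0^{\pm1}F)$. For any $G$,
\begin{align}
|\Lambda|\tilde D&=\max_F\bigl[2(j,F)-\|F\|_+^2-\|\mathcal AF\|_-^2\bigr]\label{eq:max}\\
&\le\|G\|_+^2+\|j-\mathcal AG\|_-^2 .\label{eq:min}
\end{align}
The first line is completion of the square. For the second, write $(j,F)=(F,j-\mathcal AG)-(G,\mathcal AF)$ and apply $2|(F_1,F_2)|\le\|F_1\|_+^2+\|F_2\|_-^2$ to each term.

\emph{Bond operators.} For $b=(x,y)$, define
\begin{equation}
\hat k_b=\hat c_y^\dagger\hat c_x+\hat c_x^\dagger\hat c_y,\qquad\hat\iota_b=i(\hat c_y^\dagger\hat c_x-\hat c_x^\dagger\hat c_y).
\end{equation}
Both have squared norm $2$. A hop from $x$ to $y$ changes the diagonal part of $\hat H$ by
\begin{equation}
\hat\Delta_b=\Delta_b+\sum_{z\ne x,y}(U_{yz}-U_{xz})(\hat n_z-\bar n),
\end{equation}
which commutes with $\hat k_b$ and $\hat\iota_b$. For real $g_x$ and $a_b$, direct commutation gives
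\begin{align}
\mathcal A\,\hat n(g)&=\sum_bJ_b(\nabla_bg)\,\hat\iota_b,\label{eq:An}\\
\mathcal A\sum_ba_b\hat\iota_b&=-2\hat n\bigl(\nabla^{\mathsf T}(Ja)\bigr)-\sum_ba_b\hat\Delta_b\hat k_b+\hat Q,\label{eq:Ai}\\
\mathcal A\sum_ba_b\hat k_b&=\sum_ba_b\hat\Delta_b\hat\iota_b+\hat Q'.\label{eq:Ak}
\end{align}
In particular, $j=\sum_bJ_bE_b\hat\iota_b$.

To describe the remainders, let $\mathsf h$ be the one-body hopping matrix, and $\mathsf a$ the one-body matrix of $\sum_ba_b\hat\iota_b$ or $\sum_ba_b\hat k_b$. Then $\hat Q$ and $\hat Q'$ are the second-quantized off-diagonal parts of $i[\mathsf h,\mathsf a]$. Equation~\eqref{eq:Ak} has no diagonal term, because the commutator of two real symmetric matrices is antisymmetric. The norm of an off-diagonal one-body operator equals the Frobenius norm of its matrix. Since the operator norm of $\mathsf h$ is at most $2dJ_{\max}$,
\begin{equation}
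\|\hat Q\|^2,\ \|\hat Q'\|^2\le2(4dJ_{\max})^2\sum_ba_b^2 .
\end{equation}
The remainders move one fermion within a sublattice, so they are orthogonal to all bond terms. Terms on different bonds are also orthogonal. Every off-diagonal term in Eqs.~\eqref{eq:An}--\eqref{eq:Ak} has $\mathcal S=\gamma$.

If exactly one end of $b$ is occupied, the other $n'=|\Lambda|-2$ sites hold $N-1$ fermions. Their occupations have mean $\bar n$, and their covariance matrix has norm $\bar n(1-\bar n)n'/(n'-1)\le1/2$. So $\hat\Delta_b$ has mean $\Delta_b$ and a variance $v_b$ obeying $v_b+(4dJ_{\max})^2\le\Omega^2$. For real $a$ and $c$,
\begin{equation}
\|(c-a\hat\Delta_b)\hat\iota_b\|^2=2\bigl[(c-a\Delta_b)^2+a^2v_b\bigr],
\end{equation}
and the same holds with $\hat k_b$ in place of $\hat\iota_b$.

\emph{Lower bound.} Given a classical current $I$, take $F=\sum_ba_b\hat\iota_b$ with $a_b=I_b/(2J_b)$, and $a_b=0$ if $J_b=0$. Then $(j,F)=\sum_bE_bI_b$ and $\|F\|_+^2=2\gamma\sum_ba_b^2$. Equation~\eqref{eq:Ai} gives
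\begin{equation}
\|\mathcal AF\|_-^2\le\frac{|\nabla^{\mathsf T}I|^2}s+\frac2\gamma\sum_b(\Delta_b^2+\Omega^2)a_b^2 .
\end{equation}
The terms in $a_b^2$ add up to $r_bI_b^2$. Equations~\eqref{eq:max} and \eqref{eq:Thomson} therefore give $\tilde D\ge D_w$.

\emph{Upper bound.} Let $g$ minimize Eq.~\eqref{eq:Dirichlet}, so that $\sum_xg_x=0$, and put $c_b=J_b(E_b-\nabla_bg)$. Taking $G=\hat n(g)+\sum_ba_b\hat k_b$ in Eq.~\eqref{eq:min} gives
\begin{equation}
|\Lambda|\tilde D\le s|g|^2+\frac2\gamma\sum_b\bigl[(c_b-a_b\Delta_b)^2+K\gamma^2a_b^2\bigr].
\end{equation}
For $a_b=c_b\Delta_b/(K\gamma^2+\Delta_b^2)$, bond $b$ contributes $Kw_b(E_b-\nabla_bg)^2$. Hence $\tilde D\le KD_w$. Together with Eq.~\eqref{eq:tilde}, the two bounds prove Eq.~\eqref{eq:comparison}.

\textit{B. Bounds in real time}---For $\delta>0$, the Fourier transform of $e^{-\delta|t|}(X,X(|t|))$ is $2\,\mathrm{Re}\,(X,(\delta+i\omega-\mathcal L)^{-1}X)$. This is nonnegative because $\mathcal S\ge0$. Thus $(X,X(|t|))$ is positive definite, and Bochner's theorem~\cite{Feller} gives a positive measure $\sigma$ with
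\begin{equation}
M(t)=\int d\sigma(\omega)\,(1-\cos\omega t).
\label{eq:Bochner}
\end{equation}
Denote exponential time averages by a bar:
\begin{equation}
\overline M(T)=\int_0^\infty\!du\,e^{-u}M(uT)=\int\!d\sigma\,\frac{\omega^2T^2}{1+\omega^2T^2}.
\end{equation}
Then $\overline M(T)=2TD(1/T)$, and $\overline M(uT)\le u^2\overline M(T)$ for $u\ge1$. Since $1-\cos v\le\min(v^2/2,2)\le\frac52v^2/(1+v^2)$,
\begin{equation}
M(t)\le\tfrac52\overline M(t)=5tD(1/t).
\label{eq:up}
\end{equation}

For the lower bound, let $Y=X(t/2)$, and let $Y_{\rm o}$ be its $\Theta$-odd part. Since $\mathcal L^\dagger=\Theta\mathcal L\Theta$ and $\Theta X=X$,
\begin{equation}
(X,X(t))=(\Theta Y,Y)=\|Y\|^2-2\|Y_{\rm o}\|^2 .
\end{equation}
The function $M_0(t)=2(\|X\|^2-\|Y\|^2)/|\Lambda|$ starts at zero and is nondecreasing, with
\begin{equation}
M_0'=\frac2{|\Lambda|}(Y,\mathcal SY)\ge\frac{2\gamma}{|\Lambda|}\|Y_{\rm o}\|^2 .
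\end{equation}
Equation~\eqref{eq:MX} therefore gives
\begin{equation}
M_0\le M\le M_0+2M_0'/\gamma .
\end{equation}
Integration by parts shows that $\overline{M_0'}=\overline{M_0}/T$, so $\overline M\le2\overline{M_0}$ for $T\ge2/\gamma$. We split the integral defining $\overline{M_0}$ at $u=7$, using monotonicity below this point and Eq.~\eqref{eq:up} above it:
\begin{equation}
\overline M(T)\le2M(7T)+5\overline M(T)\int_7^\infty du\,u^2e^{-u}.
\end{equation}
The last coefficient is $325e^{-7}<1/2$. Thus $\overline M(T)\le4M(7T)$ and $\overline M(7T)\le196M(7T)$, that is,
\begin{equation}
M(t)\ge tD(1/t)/98,\qquad t\ge14/\gamma .
\label{eq:low}
\end{equation}
In this range $1+1/(\gamma t)\le15/14$, so Eqs.~\eqref{eq:comparison}, \eqref{eq:up}, and \eqref{eq:low} prove Eq.~\eqref{eq:realtime}.

\emph{Existence of $D$.} The current $j$ is odd, and $\mathcal T_0$ commutes with $\Theta$. On odd operators, $\mathcal T_0=\mathcal S+\mathcal A^\dagger\mathcal B_0^{-1}\mathcal A$ is nonincreasing in $s$. Hence $\tilde D$ is nondecreasing, and
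\begin{equation}
D(s)\le(1+s'/\gamma)^2D(s'),\qquad s\le s'.
\end{equation}
This inequality survives $L\to\infty$, so $D=\lim_{s\to0}D(s)$ exists. Also $D(s)\le2J_{\max}^2/\gamma$ because $\mathcal T\ge\mathcal B$, and so $M(t)\le C_1t$ with $C_1=10J_{\max}^2/\gamma$.

If $D=0$, Eq.~\eqref{eq:up} gives $M=o(t)$. If $D>0$, Karamata's Tauberian theorem~\cite{Feller}, applied to $M\ge0$, gives $\int_0^tM\sim Dt^2$. The mean of $M$ over $[t,(1+\delta)t]$ is then $(2+\delta)Dt+o(t)$. By Eq.~\eqref{eq:Bochner} and the triangle inequality in $L^2(\sigma)$,
\begin{equation}
\bigl|\sqrt{M(t')}-\sqrt{M(t)}\bigr|\le\sqrt{M(|t'-t|)} .
\end{equation}
For $\delta\le1$, $M$ therefore differs from $M(t)$ by at most $3C_1\sqrt\delta\,t$ on this interval. Letting $t\to\infty$ and then $\delta\to0$ proves Eq.~\eqref{eq:Dexists}.

\textit{C. Quasiperiodic resistor chain}---Divide the chain into blocks of $q$ bonds. In a block of total resistance $R$, set $g=0$ at both ends and $1-\nabla_bg=q\,r_b/R$. Then $|g_x|\le q$, and the bonds of the block contribute $q^2/R$ to Eq.~\eqref{eq:Dirichlet}. If some $r_b$ is infinite, we place the whole drop on that bond at no cost. On the fewer than $q$ leftover bonds we set $g=0$. As $L\to\infty$,
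\begin{equation}
D_w(s)\le sq^2+q/R_q,
\label{eq:block}
\end{equation}
where $R_q$ is the infimum of the resistance of $q$ consecutive bonds.

\emph{Resistance criterion.} Let $0\le\chi\le1$ be continuous and vanish near $Z$. Take $I=\chi$ in Eq.~\eqref{eq:trial} and let $\chi\uparrow1$ outside $Z$ at fixed $s$. This gives $D_w(s)\ge1/\langle r\rangle$. Conversely, averages of the continuous function $\chi r$ over $q$ consecutive phases converge to $\langle\chi r\rangle$, uniformly in the initial phase~\cite{Kuipers}. Hence $\liminf_qR_q/q\ge\langle r\rangle$, also when $\langle r\rangle=\infty$. Taking $s\to0$ and then $q\to\infty$ in Eq.~\eqref{eq:block} shows that $D_w(s)\to1/\langle r\rangle$. Equation~\eqref{eq:criterion} follows.

\emph{Upper bound on spreading.} Below, $\lesssim$ hides constants that depend only on $K$, $C$, and $|Z|$. Let $q=q_n$. There is an integer $m$ coprime to $q$ with $|q\beta-m|<1/q_{n+1}$~\cite{Khinchin}. Any $q$ consecutive phases therefore lie within $2\pi/q$ of distinct vertices of a regular $q$-gon. They can be labeled by $k=1,\dots,q$ so that the $k$th is within $3\pi k/q$ of $\theta_*$. Equation~\eqref{eq:profile} and the condition $f(u/2)\le Cf(u)$ give
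\begin{equation}
R_q\gtrsim\sum_{k=1}^qf(k/q)\ge q\int_{1/q}^{1+1/q}\!du\,f(u)\ge\frac{q\,\bar r(q)}\pi,
\end{equation}
where the last two steps use monotonicity. By Eqs.~\eqref{eq:realtime} and \eqref{eq:block}, for every $n$,
\begin{equation}
M(t)\lesssim q_n^2+t/\bar r(q_n).
\label{eq:Cup}
\end{equation}

\emph{Lower bound on spreading.} Again let $q=q_n$, and put $\delta=\pi/(4|Z|)$. We use the trial current
\begin{equation}
I(\theta)=\max\bigl\{0,\ \dist(q\theta,qZ)-\delta\bigr\}.
\end{equation}
The map $\theta\mapsto q\theta$ preserves the uniform measure, so $I\ge\delta$ on at least half of the circle, and $\langle I\rangle\ge\delta/2$. The current varies slowly along the chain,
\begin{equation}
|\partial_1I|\le2\pi|q\beta-m|<2\pi/q_{n+1}.
\end{equation}
Finally, $I\le\pi$, and $I=0$ within $\delta/q$ of $Z$. Therefore
\begin{equation}
\langle rI^2\rangle\lesssim\int_{\delta/q}^\pi du\,f(u)\lesssim\bar r(q).
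\end{equation}
The last step uses $\int_{\delta/q}^{1/q}f\le f(\delta/q)/q\lesssim f(2/q)/q\le\bar r(q)$. Equation~\eqref{eq:trial} now gives $1/D_w(s)\lesssim\bar r(q_n)+1/(sq_{n+1}^2)$. By Eq.~\eqref{eq:realtime}, for every $n$,
\begin{equation}
M(t)\gtrsim\min\bigl[t/\bar r(q_n),\,q_{n+1}^2\bigr].
\label{eq:Clow}
\end{equation}

For $t_n\le t<t_{n+1}$, the right side of Eq.~\eqref{eq:Cup} is at most $2t/\bar r(q_n)$ at index $n$, and at most $2q_{n+1}^2$ at index $n+1$. The upper and lower bounds thus match, which proves Eqs.~\eqref{eq:law} and \eqref{eq:staircase}.

\textit{D. Crossover near the threshold}---Let $P(v)=1-(1+\epsilon)\cos v$, with $|\epsilon|$ small. For $\epsilon\le0$ we have $P\asymp|\epsilon|+u^2$, where $u=\dist(v,0)$. For $\epsilon>0$, $P$ has zeros at $\pm v_0$ with $v_0\asymp\sqrt\epsilon$, and
\begin{equation}
P(v)=2(1+\epsilon)\sin\frac{v+v_0}2\,\sin\frac{v-v_0}2 .
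\end{equation}
Hence $|P|\asymp u(u+\sqrt\epsilon)$, where $u$ is the distance to the nearer zero.

In the hopping model, $r\asymp P(\theta-\pi)^{-2}$. In the onsite model, $V=(1/P-1)/\alpha$. For small $|\epsilon|$, $V(\theta)$ and $V(\theta+2\pi\beta)$ are never large together, so $r\asymp P(\theta)^{-2}+P(\theta+2\pi\beta)^{-2}$. In both cases Eq.~\eqref{eq:profile} holds with $|Z|\le4$, with $C$ independent of $\epsilon$, and with
\begin{equation}
f(u)=\begin{cases}(u^2+|\epsilon|)^{-2},&\epsilon\le0,\\u^{-2}(u^2+\epsilon)^{-1},&\epsilon\ge0.\end{cases}
\end{equation}
Both profiles obey $f(u/2)\le16f(u)$. Integration gives $\bar r(\ell)\asymp\min(\ell^3,|\epsilon|^{-3/2})$ for $\epsilon\le0$, and $\bar r(\ell)\asymp\min(\ell^3,\ell/\epsilon)$ for $\epsilon\ge0$. Solving $\ell^2\bar r(\ell)=t$ in Eq.~\eqref{eq:ell} yields Eq.~\eqref{eq:trench}.

\end{document}
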